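# DEFORMING THE COMPACTIFIED JACOBIAN OF A CURVE WITH PLANAR SINGULARITIES

Claude

*Autonomous unpublished manuscript*

## Contents

0. Introduction
1. The Abel curve
2. The tangent complex
3. The tangent cohomology
4. The versal deformation
5. Integral curves and examples
6. Duality

References

## 0. Introduction

**0.1. Motivation and Goal.** Esteves [12] attached to a family of reduced curves, with a section through its smooth locus, a proper fine moduli space compactifying the relative Jacobian. When the singularities are planar this space is flat over the base, so its singular fibres are limits of abelian varieties.

For nodal curves these limits belong to a theory that treats all abelian varieties at once, that of semiabelian degenerations. A single cusp takes us outside that theory. The generalized Jacobian acquires an additive part, and the Torelli map to the usual compactifications of $\mathcal A_g$ ceases to be defined. One may then ask whether such a compactified Jacobian is a boundary point of a well-behaved moduli space of *all* abelian varieties, and whether its special properties pass to its neighbours there.

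We answer these questions for arbitrary planar singularities in characteristic zero. We compute the cohomology of the tangent complex of a fine compactified Jacobian, and we decide exactly when its deformations are unobstructed. It follows that $\mathcal A_g$ has a smooth modular enlargement to which the Torelli map extends across every type of planar singularity. We also show that, for integral curves, Fourier–Mukai duality persists in the nearby degenerations of abelian varieties.

**0.2. History.** Altman, Iarrobino and Kleiman [4] proved that the compactified Jacobian of an integral curve with planar singularities is an integral local complete intersection. Melo, Rapagnetta and Viviani [17] developed the corresponding theory for Esteves's spaces. Arinkin [7] extended Mukai's equivalence [20] to integral curves with planar singularities, and reducible curves were treated in [18], [19]. These equivalences are our main tool.

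Mumford and Namikawa [21] extended the Torelli map to stable curves, and Alexeev [1], [2] gave the extension a modular meaning. He also found that his moduli space has extra components, some of them through compactified Jacobians [3]. Han, Kass and Satriano [14] studied the extension of the Torelli map to curves with other seminormal singularities. In all these works the limiting group is semiabelian.

Arinkin and Fedorov [8] constructed a partial Fourier–Mukai transform for degenerate abelian schemes with integral fibres, and raised the hope of a dual family and a full equivalence. For the Poincaré sheaf on degenerations of torus rank one, see [9].

The use of a universal sheaf to find the deformations of a moduli space goes back to Narasimhan and Ramanan [22]; see [10] for a version based on full faithfulness. Deformations of Fourier–Mukai equivalences of smooth varieties were studied by Toda [25]. I do not know of an earlier computation of the deformations of compactified Jacobians with general planar singularities.

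**0.3. The results.** Let $X$ be a connected, reduced, projective curve of arithmetic genus $g\ge1$, with planar singularities and no separating node. (A separating node only splits the compactified Jacobian as a product [17, Thm. D].) Let $E$ be a polarization in the sense of [12] whose multi-slope is general in the sense of [17]. Let $J:=J^s_E=J^{ss}_E$, and let $L$ be the Theta line bundle, which is ample by [12, Thm. 38]. Each space $J^\sigma_E$ of [12] has this form, after a small change of the multi-slope. Put
$$T^i(J):=\operatorname{Ext}^i(\mathbb L_J,\mathcal O_J),$$
where $\mathbb L_J$ is the cotangent complex. Thus $T^1(J)$ is the space of first-order deformations of $J$.

Let $\omega$ be the dualizing sheaf of $X$. Put $V:=H^1(X,\mathcal O_X)$, so that $V^*=H^0(X,\omega)$, and let
$$M:=\ker(V^*\otimes\mathcal O_X\to\omega).$$
Let $\mathfrak j\subseteq\mathcal O_X$ be the Jacobian ideal, generated by $f_x,f_y$ where $X$ has local equation $f(x,y)=0$. It defines a finite subscheme $D$, whose length $\tau$ is the total Tjurina number. The Koszul surjection $\bigwedge^nV^*\otimes\mathcal O_X\to\bigwedge^{n-1}M\otimes\omega$ induces
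$$\mu_n:\ \textstyle\bigwedge^nV^*\otimes V^*\longrightarrow H^0\big(D,(\bigwedge^{n-1}M\otimes\omega^{2})|_D\big).$$
Let $e_n:=\dim\operatorname{coker}\mu_n$ for $1\le n\le g$, and $e_n:=0$ otherwise.

**Theorem A.** *For every $i\geq0$,*
$$\dim T^i(J)=g\binom gi+e_i+e_{i+1}.$$

The first term is the value for an abelian variety. The answer does not depend on the polarization, although the variety $J$ does.

**Theorem B.** *Let $\operatorname{Def}(J)$ and $\operatorname{Def}(J,L)$ be the spectra of the miniversal deformation rings.*

1. *$\operatorname{Def}(J,L)$ has a regular irreducible component $Z$ of dimension $g(g+1)/2+e_1$, whose geometric generic fibre is an abelian variety. Every infinitesimal deformation of $J$ along $Z$ is Zariski locally isomorphic to the compactified Jacobian of a deformation of $X$.*
2. *The following are equivalent: $\operatorname{Def}(J)$ is regular; $\operatorname{Def}(J,L)$ is regular; $\mu_2$ is surjective. When they hold, the total space of the family over $\operatorname{Def}(J,L)$ is regular.*

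**Theorem C.** *There is a smooth algebraic stack $\mathcal A_g^+$ of polarized varieties, containing $\mathcal A_g$ as a dense open substack, with the following properties.*

1. *Sending a curve to its compactified Jacobian extends the Torelli map to a morphism from the stack of integral curves with planar singularities and $e_2=0$ to $\mathcal A_g^+$.*
2. *This morphism is injective on first-order deformations at every $X$ for which $\operatorname{Sym}^2H^0(\omega)\to H^0(\omega^2)$ is surjective.*
3. *An integral curve has $e_1=e_2=0$ if $H^0(\omega)\to\omega|_D$ is surjective. Every finite collection of planar singularities occurs on such a curve, in every sufficiently large genus.*
4. *An integral curve also has $e_1=e_2=0$ if its geometric genus is at least $3$ and its canonical ring is generated in degree $1$ with quadratic relations.*

The hypothesis on the canonical ring in (4) is the conclusion of the theorems of Noether and Petri. Some hypothesis is needed: obstructed compactified Jacobians exist in every genus $g\geq2$ (Ex. 11).

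**Theorem D.** *Assume that $X$ is integral. Let $\mathcal Y\to B$ be a flat, projective morphism to a reduced scheme of finite type, with fibre $J$ over a closed point $0$. Assume that the fibres over a dense subset of $B$ are abelian varieties. Then, after $B$ is replaced by an étale neighbourhood of $0$:*

1. *the compactified Picard scheme of $\mathcal Y/B$ has an open and closed subscheme $\mathcal Y'$, flat and projective over $B$, in which $\operatorname{Pic}^0_{\mathcal Y/B}$ is fibrewise dense;*
2. *there is a universal sheaf on $\mathcal Y'\times_B\mathcal Y$, flat over both factors and fibrewise Cohen–Macaulay, which induces an equivalence $D^b_{\rm coh}(\mathcal Y'_b)\cong D^b_{\rm coh}(\mathcal Y_b)$ for every $b\in B$.*

By Thm. B, every integral $X$ admits such a family that dominates $\mathcal A_g$. So the duality hoped for in [8] holds for families of maximal variation whose degenerations come from arbitrary planar singularities. For $g\geq4$ their general fibre is not a polarized Jacobian.

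The results are local on the moduli space. We do not claim that $\mathcal A_g^+$ is separated or proper, and we do not treat non-planar or non-reduced curves.

*Conventions.* The ground field $k$ is algebraically closed of characteristic zero. For a scheme $Y$ we put $Y[\epsilon]:=Y\times\operatorname{Spec}k[\epsilon]/(\epsilon^2)$. Signs that affect neither kernels nor images are ignored.

## 1. The Abel curve

**1.1. Known facts.** Translating by an invertible sheaf, we may assume that $J$ parametrizes sheaves of degree $0$. Fix a smooth point $o\in X$, and let $\mathcal I$ be the universal sheaf on $X\times J$, trivialized along $o\times J$. The group $P:=\operatorname{Pic}^0X$ has Lie algebra $V$ and acts on $J$. We shall use the following facts.

**(F1)** [17, Thms. A and C]. The scheme $J$ is a connected, reduced, projective local complete intersection of pure dimension $g$, with trivial dualizing sheaf. Its smooth locus $J^\circ$ is the locus of invertible sheaves. Let $S$ be the base of the miniversal deformation of $X$, the spectrum of a power series ring. The relative compactified Jacobian $\mathcal J\to S$ is flat and projective, and $\mathcal J$ is regular.

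**(F2)** [17, Thm. D], [11]. The Abel map $\alpha(x):=\mathfrak m_x\otimes\mathcal O_X(o)$ is a closed embedding of $X$ in some fine compactified Jacobian $J'$. The sheaf $\omega$ is globally generated.

**(F3)** [7, Thms. A and C], [19, Thm. A]. There is a Poincaré sheaf $\mathcal P$ on $J'\times J$, flat over both factors with maximal Cohen–Macaulay fibres. Its convolutions with $\mathcal P^\vee[g]$ are the structure sheaves of the diagonals. Where one of the two sheaves is invertible, $\mathcal P$ is the invertible sheaf given by the determinant of cohomology. Replacing $\mathcal P$ by its dual if necessary, its fibre over $\lambda=\mathcal O_X(\sum n_ix_i)$, with the $x_i$ smooth, is
$$\beta(\lambda):=\textstyle\bigotimes_i(\mathcal I|_{x_i\times J})^{-n_i}.\tag{1.1}$$
The same formula holds in families, up to an invertible sheaf from the base.

The transform of the skyscraper sheaf at the smooth point $\alpha(o)$ is $\mathcal O_J$. So $d\beta$ identifies $V$ with $H^1(J,\mathcal O_J)$, and
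$$H^*(J,\mathcal O_J)=\textstyle\bigwedge^*V$$
as algebras. Also,
$$(\alpha\times1)^*\mathcal P\cong\mathcal I.\tag{1.2}$$
Indeed, additivity of the determinant of cohomology gives (1.2) away from $X_{\rm sing}\times(J-J^\circ)$. This set has codimension at least $2$, and both sides are maximal Cohen–Macaulay.

**1.2. Two normal bundles.** Embed $X$ in a smooth projective surface $\Sigma$ [5], and put $N:=\mathcal O_X(X)$. Let $\gamma:X\to\Sigma\times J'$ send $x$ to $(x,\alpha(x))$.

**Lemma 1.** *The embedding $\alpha$ is regular, with normal bundle $M^\vee$. Infinitesimal translations give the natural surjection $V\otimes\mathcal O_X\to M^\vee$.*

*Proof.* We first show that the map $m:X\times P\to J'$ sending $(x,\lambda)$ to $\alpha(x)\otimes\lambda$ is smooth along $X\times0$. Fix $x$. Choose a reduced divisor $H_0$ of smooth points other than $x$, of large degree on each component. Let $I$ be the ideal of $\{x\}\cup H_0$. Then $\operatorname{Ext}^1(I,\mathcal O_X)=0$, so the inclusion $I\to\mathcal O_X$ extends along any deformation of $I$.

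Hence the map from the Hilbert scheme to the space of simple sheaves is smooth at $\{x\}\cup H_0$. In other words, $(y,H)\mapsto\alpha(y)\otimes\mathcal O_X(H_0-H)$ is smooth at $(x,H_0)$. This map is the composite of a smooth map to $X\times P$ with $m$. So $m$ is smooth at $(x,0)$, of relative dimension $1$.

Thus $\alpha$ is a local complete intersection morphism, with cotangent complex $[V^*\otimes\mathcal O_X\to\Omega_m|_X]$. Being a closed embedding, it is a regular embedding, and the arrow is surjective. On $X_{\rm sm}$ the arrow is the evaluation of differentials, by the usual formula for the derivative of the Abel map. Its kernel and $M$ are therefore subbundles of $V^*\otimes\mathcal O_X$ that agree on a dense open set. So they are equal. ∎

The map $\gamma$ is the composite of regular embeddings $X\to\Sigma\times X\to\Sigma\times J'$. Its normal bundle $\mathcal N$ fits in an exact sequence
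$$0\to T_\Sigma|_X\to\mathcal N\to M^\vee\to0.$$
So $\mathcal N$ has rank $g+1$, and $\deg\mathcal N=\deg N$ by adjunction.

Translations of $J'$ give a map $u:V\otimes\mathcal O_X\to\mathcal N$. It carries $\omega^{-1}=\ker(V\otimes\mathcal O_X\to M^\vee)$ into $T_\Sigma|_X$, and on $X_{\rm sm}$ this restriction is the inclusion of the tangent bundle. Hence we can write locally
$$V\otimes\mathcal O_X=F\oplus\mathcal O_X\eta,\qquad\mathcal N=F\oplus T_\Sigma|_X,\qquad u(\eta)=f_y\partial_x-f_x\partial_y,\tag{1.3}$$
where $\eta$ generates $\omega^{-1}$ and $u$ is the identity on $F$. In particular $u$ is injective. Let $\mathcal S_n$ be the saturation of $\bigwedge^nV\otimes\mathcal O_X$ in $\bigwedge^n\mathcal N$.

**Lemma 2.** *We have $h^0(\mathcal S_n)=\binom gn+e_n$. The quotient $\mathcal S_1/(V\otimes\mathcal O_X)$ has length $\tau$.*

*Proof.* Put $\mathfrak j^{-1}:=(\mathcal O_X:\mathfrak j)$. By (1.3), locally
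$$\mathcal S_n=\textstyle\bigwedge^nF\ \oplus\ \bigwedge^{n-1}F\otimes\mathfrak j^{-1}\eta .$$
Since $X$ is Gorenstein, $\mathfrak j^{-1}/\mathcal O_X$ has length $\tau$ and $(\mathfrak j^{-1})^\vee=\mathfrak j$. The second assertion follows. We also obtain an exact sequence
$$0\to\mathcal S_n^\vee\otimes\omega\to\textstyle\bigwedge^nV^*\otimes\omega\to(\bigwedge^{n-1}M\otimes\omega^2)|_D\to0,$$
whose second map is locally contraction with $\eta$. On global sections this map is $\mu_n$. So $h^1(\mathcal S_n^\vee\otimes\omega)=\binom gn+e_n$, and Serre duality gives the first assertion. ∎

## 2. The tangent complex

Let $p:\Sigma\times J\to J$ and $q:\Sigma\times J\to\Sigma$ be the projections. Regard $\mathcal I$ as a sheaf on $\Sigma\times J$. It is flat over $J$ with pure one-dimensional fibres, so it is locally the cokernel of an injective square matrix $A$. The relative Cartier divisors $\{\det A=0\}$ and $X\times J$ agree over $J^\circ$, hence everywhere. So we may take $\det A=f$.

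Put $\mathcal H:=R\mathcal Hom_{\Sigma\times J}(\mathcal I,\mathcal I)$. This is a perfect complex with cohomology in degrees $0$ and $1$. Its cohomology in degree $0$ is $\mathcal O_{X\times J}$, because on $X\times J$ the sheaf $\mathcal I$ is Cohen–Macaulay and invertible in codimension $1$.

On a self-extension of $\mathcal I$, multiplication by $f$ induces an endomorphism of $\mathcal I$. This defines
$$\rho:\mathcal Ext^1(\mathcal I,\mathcal I)\to N\boxtimes\mathcal O_J .$$
On the deformation $A+\epsilon A'$ its value is $\operatorname{tr}(\operatorname{adj}(A)A')$, the derivative of the determinant. Indeed, it is enough to check this where $\mathcal I$ is invertible, and there we may take $A=(f)$.

Define a perfect complex $\mathcal T$ by the triangle
$$\mathcal T\longrightarrow\mathcal H\xrightarrow{\ \rho\ }(N\boxtimes\mathcal O_J)[-1].\tag{2.1}$$
Its cohomology in degree $0$ gives a map $\mathcal O_{X\times J}\to\mathcal T$, which is an isomorphism wherever $\mathcal I$ is invertible. Put
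$$\mathcal C:=\operatorname{Cone}(\mathcal O_J\to Rp_*\mathcal T)[1].$$

**Proposition 3.** *The tangent complex $\mathbb T_J:=\mathbb L_J^\vee$ is isomorphic to $\mathcal C$. Under this isomorphism, the map $V\otimes\mathcal O_J\to\mathcal C$ induced by $\mathcal O_{X\times J}\to\mathcal T$ is the infinitesimal action of $P$.*

*Proof.* The Atiyah class [15] of $\mathcal I$ in the direction of $J$ gives a map $p^*\mathbb T_J\to\mathcal H[1]$. Since $J$ is a reduced local complete intersection, $\mathbb L_J=\Omega_J$. So the composite of this map with $\rho$ is a section of the sheaf $N\boxtimes\Omega_J$. Near $X_{\rm sm}\times J$ the sheaf $\mathcal I$ is locally pulled back from $\Sigma$, so the section vanishes there. As $N$ is torsion-free, the section is zero. Therefore the Atiyah class lifts to $\mathcal T[1]$, and by adjunction we get a map $\kappa:\mathbb T_J\to\mathcal C$.

Let $I$ be the sheaf corresponding to a closed point of $J$. The fibre of $\rho$ is a map $\mathcal Ext^1_\Sigma(I,I)\to N$ with finite cokernel. So
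$$\operatorname{Ext}^2_\Sigma(I,I)=H^1(\mathcal Ext^1_\Sigma(I,I))\to H^1(N)$$
is surjective. Since $I$ is simple, (2.1) shows that the derived fibre of $\mathcal C$ at $I$ has cohomology only in degrees $0$ and $1$. Its cohomology in degree $0$ is
$$\ker\big(\operatorname{Ext}^1_\Sigma(I,I)\to H^0(N)\big).$$
In this degree $\kappa$ is the natural injection of $T_IJ=\operatorname{Ext}^1_X(I,I)$ in $\operatorname{Ext}^1_\Sigma(I,I)$. It maps onto the displayed kernel. Indeed, a deformation in the kernel has Fitting ideal $(f)$, and so is annihilated by $f$.

It follows that the cone of $\kappa$ has Tor-amplitude in $[0,1]$. Over $J^\circ$ both $\mathbb T_J$ and $\mathcal C$ are vector bundles, so the cone vanishes there. Thus the cone is given locally by a square matrix. The determinants of these matrices form a section $s$ of an invertible sheaf on $J$, and $s$ has no zero on $J^\circ$.

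This invertible sheaf is numerically trivial. Indeed, $\det\mathbb T_J$ is trivial by (F1), and so is $\det Rp_*(N\boxtimes\mathcal O_J)$. If $\Gamma\to J$ is a map from a smooth projective curve, then by Grothendieck–Riemann–Roch the degree of $Rp_*\mathcal H$ on $\Gamma$ is
$$\int_{\Sigma\times\Gamma}\operatorname{ch}(\mathcal I_\Gamma)^\vee\operatorname{ch}(\mathcal I_\Gamma)\operatorname{td}(\Sigma)=-\int_{\Sigma\times\Gamma}[X\times\Gamma]^2\operatorname{td}_1(\Sigma)=0 .$$
Since $J$ is projective and $J^\circ$ is dense, $s$ has no zeros. So $\kappa$ is an isomorphism.

The last assertion concerns vector fields on a reduced scheme, so it can be checked on $J^\circ$. There it is the identification $\operatorname{Ext}^1_X(I,I)=H^1(X,\mathcal O_X)$. ∎

## 3. The tangent cohomology

**3.1. The transform.** We now compute the cohomology of $\mathcal T$ by means of the other projection.

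**Proposition 4.** *There is an isomorphism of graded $\mathcal O_\Sigma$-algebras $\bigoplus_nR^nq_*\mathcal H\cong\bigwedge^*\mathcal N$. It identifies the natural map $H^n(J,\mathcal O_J)\otimes\mathcal O_X\to R^nq_*\mathcal H$ with $\bigwedge^nu$.*

*Proof.* Let $U\subseteq\Sigma$ be affine and open. The convolution identities in (F3) are preserved by flat base change. So $\mathcal P$ gives an $\mathcal O_U$-linear equivalence between the derived categories of $U\times J'$ and $U\times J$, compatible with shrinking $U$. By (1.2) it carries $\gamma_*\mathcal O_X$ to $\mathcal I$. Since $\gamma$ is a regular embedding,
$$\operatorname{Ext}^*_{U\times J}(\mathcal I,\mathcal I)\cong\operatorname{Ext}^*_{U\times J'}(\gamma_*\mathcal O_X,\gamma_*\mathcal O_X)=H^0(U,\textstyle\bigwedge^*\mathcal N).$$

The two maps in the second assertion are homomorphisms of algebras with torsion-free target. So it is enough to compare them for $n=1$, locally on $X_{\rm sm}$. Let $v\in V$ correspond to $\lambda\in P(k[\epsilon])$. Translating $\gamma$ by $\lambda$ gives the deformation of $\gamma_*\mathcal O_X$ with class $u(v)$. By (1.1) its transform is, locally on $X_{\rm sm}$, the deformation $\mathcal I\otimes\beta(\lambda)$. The class of this deformation is the image of $d\beta(v)$. ∎

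*Proof of Theorem A.* The triangle (2.1) and Prop. 4 give maps
$$\rho_n:\textstyle\bigwedge^n\mathcal N\to\bigwedge^{n-1}V\otimes N$$
and exact sequences
$$0\to\operatorname{coker}\rho_{n-1}\to R^nq_*\mathcal T\to\ker\rho_n\to0.$$
On $X_{\rm sm}$ we have $R^nq_*\mathcal T=\bigwedge^nV\otimes\mathcal O_X$, and this sheaf injects into $\bigwedge^n\mathcal N$. Therefore $\operatorname{coker}\rho_n$ has finite length $\ell_n$ for each $n$. Moreover $\ker\rho_n=\mathcal S_n$, since both subsheaves are saturated and they agree on $X_{\rm sm}$.

The source and the target of $\rho_n$ both have degree $\binom g{n-1}\deg N$, and their ranks differ by $\binom gn$. Hence
$$\chi(\mathcal S_n)-\ell_n=(1-g)\binom gn.\tag{3.1}$$
By Lemma 2, this says that $h^1(\mathcal S_n)+\ell_n=g\binom gn+e_n$.

The sheaves $R^nq_*\mathcal T$ are supported on a curve, so the Leray spectral sequence degenerates. Thus
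$$\dim H^{i+1}(\mathcal T)=h^1(\mathcal S_i)+\ell_i+h^0(\mathcal S_{i+1})=g\binom gi+e_i+\binom g{i+1}+e_{i+1}.$$
For each $n$, the composite $H^n(J,\mathcal O_J)\to H^n(\mathcal T)\to H^0(\mathcal S_n)$ is injective by Prop. 4. So Prop. 3 gives
$$T^i(J)=H^{i+1}(\mathcal T)/H^{i+1}(J,\mathcal O_J),\tag{3.2}$$
and the formula follows. ∎

**3.2. Two sources of deformations.** We may deform $J$ by regluing it along infinitesimal translations. This gives a map
$$\theta:H^1(J,\mathcal O_J)\otimes V\to T^1(J).$$
We may also deform the curve. The next lemma shows that these two sources together span a space of dimension at least $g^2+e_1$.

**Lemma 5.**

1. *The map $\theta$ has rank $g^2-\tau+e_1$.*
2. *Let $X_\epsilon$ be a first-order deformation of $X$, and $J_\epsilon$ its compactified Jacobian. If the class of $J_\epsilon$ lies in the image of $\theta$, then $X_\epsilon$ is locally trivial.*

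*Proof.* By Prop. 3, the map $\theta$ is induced by $H^2(\mathcal O_{X\times J})\to H^2(\mathcal T)$. We have $R^1q_*\mathcal T=\mathcal S_1$. So, by the Leray sequence and (3.2), $\theta$ is the composite
$$H^1(X,V\otimes\mathcal O_X)\to H^1(X,\mathcal S_1)\hookrightarrow T^1(J).$$
By Lemma 2 the first arrow has a kernel of dimension $\tau-e_1$. This proves (1).

For (2), we first observe that the image of $\rho_1$ is $\mathfrak jN$. Moving $\mathcal I$ along the local vector fields $\partial_x,\partial_y$ of $\Sigma$ shows that the image contains $f_x$ and $f_y$. On the other hand, $\ell_1=\tau$ by (3.1) and Lemma 2.

Let $U\subseteq\Sigma$ be a small affine open set, on which $X_\epsilon$ is given by $f+\epsilon\varphi=0$. The universal sheaf of $J_\epsilon$ is a flat extension of $\mathcal I$ to $U\times J_\epsilon$, annihilated by $f+\epsilon\varphi$.

There is a second extension. An element of $P(k[\epsilon])$ lying over the origin is trivial on the affine curve $X\cap U$. So each translation vector field $\partial$ of $J$ lifts to an $\mathcal O_X$-linear derivation $\nabla_\partial$ of $\mathcal I|_{U\times J}$. By hypothesis, $J_\epsilon$ is obtained by gluing with automorphisms $1+\epsilon\sum_jc^j_{ab}\partial_j$, where the $c^j$ are Čech cocycles of $\mathcal O_J$. Gluing with $1+\epsilon\sum_jc^j_{ab}\nabla_{\partial_j}$ gives a flat extension of $\mathcal I$ to $U\times J_\epsilon$ annihilated by $f$.

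The Baer difference of the two extensions is annihilated by $\epsilon$. It is therefore an element of $\operatorname{Ext}^1_{U\times J}(\mathcal I,\mathcal I)$, and by the definition of $\rho$ its image under $\rho_1$ is $\varphi$. Hence $\varphi\in\mathfrak j$, which means that $X_\epsilon$ is trivial over $U$. ∎

## 4. The versal deformation

**4.1. Twisting.** The automorphisms used in regluing do not commute beyond first order. To continue to higher order, we imitate the classical way of deforming an abelian variety by moving the vector subgroup of its universal extension.

Choose a regular closed subscheme $S'=\operatorname{Spec}R'$ of $S$, of dimension $\tau$, transversal to the locally trivial deformations. The family over $S'$ is versal for the singularities of $X$, so its generic fibre is smooth. Let $\mathcal J_{S'}$ be the restriction of $\mathcal J$.

**Proposition 6.** *There is a formal deformation of $J$ over a smooth formal scheme $W$ of dimension $g^2+e_1$ such that:*

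1. *its Kodaira–Spencer map is injective, and the image contains that of $\theta$;*
2. *$W$ contains $\operatorname{Spf}R'$, over which the deformation is the completion of $\mathcal J_{S'}$;*
3. *over each Artinian subscheme of $W$, it is Zariski locally isomorphic to a pullback of $\mathcal J_{S'}$.*

*Proof.* The numbers $h^i(\mathcal O)$ agree on the special and generic fibres of $\mathcal J_{S'}$. So $H^1(\mathcal J_{S'},\mathcal O)$ is a free $R'$-module of rank $g$, and its formation commutes with base change. Choose Čech cocycles $c^1,\dots,c^g$ representing a basis. They define a $\mathbb G_a^g$-torsor $\pi:\mathcal G\to\mathcal J_{S'}$, with local fibre coordinates satisfying $y_i^a-y_i^b=c^i_{ab}$. Put $w_i:=\partial/\partial y_i$.

Let $\partial_1,\dots,\partial_g$ be the commuting relative vector fields on $\mathcal J_{S'}$ given by a basis of the Lie algebra of the relative $\operatorname{Pic}^0$. The obstructions to lifting $\partial_j$ to a $\mathbb G_a^g$-invariant vector field on $\mathcal G$ are the classes $[\partial_jc^i]$. They vanish on the generic fibre, which is an abelian variety. Since $H^1(\mathcal O)$ is free, they vanish. Choose lifts $\tilde\partial_j$.

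On the geometric generic fibre, $\mathcal G$ is a commutative group extension of an abelian variety [23, Ch. VII, Thm. 7]. There $\partial_j$ has a translation-invariant lift, and this lift differs from $\tilde\partial_j$ by a constant combination of the $w_i$. So the $2g$ vector fields $w_i,\tilde\partial_j$ commute on the generic fibre, and hence on $\mathcal G$.

Let $C$ be an Artinian quotient of $R'[[t_{ij}]]$, where $1\le i,j\le g$. The derivations
$$w_i+\textstyle\sum_jt_{ij}\tilde\partial_j\qquad(i=1,\dots,g)$$
of $\pi_*\mathcal O_{\mathcal G}\otimes_{R'}C$ commute. Their Koszul complex is a bounded complex of flat $C$-modules. Modulo the maximal ideal it is the relative de Rham complex of an affine bundle, which in characteristic zero is a resolution of $\mathcal O_J$. Therefore the joint kernel $\mathcal O_C$ of the derivations is a sheaf of flat $C$-algebras with reduction $\mathcal O_J$, and its formation is compatible with quotients of $C$.

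Restriction to the local section $y^a=0$ is a homomorphism $\mathcal O_C\to\mathcal O_{\mathcal J_{S'}}\otimes_{R'}C$ of flat $C$-algebras. It is the identity modulo the maximal ideal, so it is an isomorphism. Thus the sheaves $\mathcal O_C$ define a formal deformation of $J$ satisfying (3). For $t=0$ we recover $\mathcal J_{S'}$.

To first order in $t$, the section of $\mathcal O_C$ restricting to $h$ on $y^a=0$ is $h-\sum t_{ij}y_i^a\partial_jh$. On $y^b=0$ it restricts to $h-\sum t_{ij}c^i_{ab}\partial_jh$. So the Kodaira–Spencer map in the directions $t_{ij}$ is $\theta$.

Let $W$ be obtained by confining $t$ to a linear complement of $\ker\theta$. By Lemma 5, its dimension is $\tau+(g^2-\tau+e_1)$ and its Kodaira–Spencer map is injective. ∎

**4.2. The polarization.** Let $c_L:T^i(J)\to H^{i+1}(J,\mathcal O_J)$ be contraction with the Atiyah class of $L$.

**Lemma 7.** *The map $c_L$ is surjective on $V\subseteq T^0(J)$ and on $\operatorname{im}\theta\subseteq T^1(J)$. Consequently $\operatorname{Aut}(J,L)$ has dimension $1+e_1$, and the tangent space of $\operatorname{Def}(J,L)$ has dimension $g(g+1)/2+e_1+e_2$.*

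*Proof.* The sheaf $L$ is the determinant of cohomology of $\mathcal I\otimes E$. Let $r$ be the rank of $E$. Write $\lambda\in P(k[\epsilon])$ as the sheaf of a combination of sections through $X_{\rm sm}$. Additivity of the determinant and (1.1) show that the translate of $L$ by $\lambda$ is $L\otimes\beta(\lambda)^{\pm r}$. So $c_L|_V=\pm r\,d\beta$ is bijective. It follows that $c_L\circ\theta$ is a nonzero multiple of the product map $V\otimes V\to\bigwedge^2V$, which is surjective.

Let $T^i(J,L)$ denote the tangent cohomology of the pair. There is an exact sequence
$$0\to k\to T^0(J,L)\to T^0(J)\xrightarrow{c_L}H^1(\mathcal O_J)\to T^1(J,L)\to T^1(J)\xrightarrow{c_L}H^2(\mathcal O_J).$$
The dimensions now follow from Thm. A. ∎

*Proof of Theorem B.* Let $\mathbf F$ be the functor of Artinian rings classifying a map to $W$ together with an extension of $L$ to the induced deformation of $J$. It has a hull, by Schlessinger's criterion.

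This hull is smooth. Indeed, along a small extension we can lift the map to $W$. The obstruction to extending the invertible sheaf then lies in $H^2(\mathcal O_J)$. Changing the lift by a tangent vector $\xi$ changes the obstruction by $c_L(\xi)$. By Lemma 7 we can make it zero.

The tangent space of $\mathbf F$ maps onto the kernel of $c_L$ on the tangent space of $W$. This kernel has dimension
$$g^2+e_1-\binom g2=\frac{g(g+1)}2+e_1 .$$
The bundle $E$ extends to the curve over $S$, so $L$ extends to $\mathcal J$. This lifts $\operatorname{Spf}R'$ to a closed subscheme of the hull of $\mathbf F$. Choose a smooth formal subscheme of the hull that contains $\operatorname{Spf}R'$, and whose tangent space maps isomorphically to the above kernel. Its Kodaira–Spencer map is injective. So it defines a regular closed subscheme $Z\subseteq\operatorname{Def}(J,L)$ of dimension $g(g+1)/2+e_1$.

We show that $Z$ is a component. The stack of polarized proper schemes is algebraic and locally of finite type [24]. Take a smooth chart $Q$ of it that is miniversal at a point over $(J,L)$. By Lemma 7 the chart has relative dimension $1+e_1$. The abelian varieties form an open substack, smooth of dimension $g(g+1)/2-1$; the $-1$ accounts for the scalar automorphisms of the invertible sheaf. So the preimage $Q^{\rm ab}$ of this substack has pure dimension $g(g+1)/2+e_1$.

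Now $Z$ contains $S'$, whose generic point maps to $Q^{\rm ab}$. Hence any component of $\operatorname{Def}(J,L)$ containing $Z$ is a formal branch of the closure of $Q^{\rm ab}$. It has the same dimension as $Z$, and so equals $Z$. With Prop. 6 (3), this proves (1).

If $e_2=0$, then the Kodaira–Spencer map of $W$ is bijective by Thm. A, so $\operatorname{Def}(J)$ is regular. If $\operatorname{Def}(J)$ is regular, the argument used for $\mathbf F$ shows that $\operatorname{Def}(J,L)$ is regular. If $\operatorname{Def}(J,L)$ is regular, it equals $Z$, and then $e_2=0$ by Lemma 7.

Assume that these conditions hold. The family $\mathcal J$ is induced by a map $\mathcal O_Z\to\mathcal O_S$. Factor this map through a surjection $\mathcal O_Z[[s_1,\dots,s_n]]\to\mathcal O_S$, whose kernel is generated by a regular sequence. Let $O$ be the completed local ring of the versal family at a closed point of $J$. By flatness, the corresponding completed local ring of $\mathcal J$ is the quotient of $O[[s_1,\dots,s_n]]$ by a regular sequence. It is regular by (F1). So $O$ is regular. ∎

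## 5. Integral curves and examples

The following lemma is Green's vanishing theorem [13, Thm. 3.a.1]. We include a proof in the form we need.

**Lemma 8.** *Assume that $X$ is integral. Let $\mathcal F$ be a torsion-free, rank 1 sheaf, and $n$ an integer with $h^0(\mathcal F)\le n\le g-1$. Then $H^0(\bigwedge^nM\otimes\mathcal F)=0$.*

*Proof.* Suppose that $s$ is a nonzero section. Take general points $x_1,\dots,x_g$, and a basis $\omega_1,\dots,\omega_g$ of $V^*$ such that $\omega_i(x_j)=0$ for $i\ne j$. Write $s=\sum_{|K|=n}\omega_K\otimes s_K$, with $s_K\in H^0(\mathcal F)$.

The fibre of $M$ at $x_j$ is spanned by the $\omega_i$ with $i\neq j$. So $s_K(x_j)=0$ when $j\in K$. Since $s(x_j)\neq0$, we have $s_K(x_j)\ne0$ for some $K$ not containing $j$. The points are general and can be permuted, so this holds whenever $j\notin K$. For a set $K'$ of $n+1$ indices, the sections $s_{K'-\{j\}}$ with $j\in K'$ are then linearly independent. This contradicts $h^0(\mathcal F)\le n$. ∎

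*Proof of Theorem C.* Consider the stack of polarized, geometrically integral projective varieties, rigidified by the scalar automorphisms. The abelian torsors with a polarization of degree $1$ form an open substack isomorphic to $\mathcal A_g$ [1]. Let $\mathcal A_g^+$ be the connected component of the smooth locus that contains it.

To a family of integral curves with planar singularities, attach the compactified Jacobian of sheaves with Euler characteristic $0$. It is flat over the base [4], and it carries the Theta line bundle for $E=\mathcal O$ [12, Subsect. 5.2]. Since the curves are smoothable, Thm. B shows that a fibre lies in $\mathcal A_g^+$ exactly when $e_2=0$. This proves (1).

For (2), suppose that $J_\epsilon\cong J[\epsilon]$. The Abel map then realizes $X_\epsilon$ as an embedded deformation of $X$ in $J$. By Lemma 1 it is given by a section of $M^\vee$. In the cohomology sequence of
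$$0\to\omega^{-1}\to V\otimes\mathcal O_X\to M^\vee\to0,$$
the map $H^1(\omega^{-1})\to V\otimes V$ is dual to the multiplication of differentials, so it is injective. Hence every section of $M^\vee$ comes from $V$. Thus $X_\epsilon$ is a translate of $X[\epsilon]$, and is trivial.

For (3) and (4), note that by duality
$$h^0(\mathfrak j^{-1})=1+\dim\operatorname{coker}\big(H^0(\omega)\to\omega|_D\big).\tag{5.1}$$
If this cokernel vanishes, then each $\mu_n$ is a composite of two surjections, so every $e_n$ is zero.

A section of $\mathfrak j^{-1}$ is a rational function whose poles on the normalization are bounded by the divisor of $\mathfrak j$. The degree of that divisor depends only on the singularities. So $h^0(\mathfrak j^{-1})=1$ as soon as the gonality of the normalization exceeds this degree. Any given singularities can be produced by pinching a general smooth curve of large genus. This proves (3).

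For (4), let $\delta$ be the total delta invariant, so that $\delta\le g-3$. The ideal $\mathfrak j$ lies in the conductor. Hence a differential vanishing on $D$ is regular on the normalization, and $H^0(\omega)\to\omega|_D$ has rank at least $\delta$. Also, $\tau$ is at most the total Milnor number, which is at most $2\delta$. So (5.1) gives
$$h^0(\mathfrak j^{-1})\le\delta+1\le g-2 .$$

Let $n=1$ or $2$. Since $\det M=\omega^{-1}$, the space $H^1(\mathfrak j\otimes\bigwedge^{n-1}M\otimes\omega^2)$ is dual to $H^0(\bigwedge^{g-n}M\otimes\mathfrak j^{-1})$. The latter vanishes by Lemma 8. So $H^0(\bigwedge^{n-1}M\otimes\omega^2)$ maps onto the target of $\mu_n$. Finally, the cokernel of
$$\textstyle\bigwedge^nV^*\otimes V^*\to H^0(\bigwedge^{n-1}M\otimes\omega^2)$$
is the part of degree $n+1$ of $\operatorname{Tor}_{n-1}^{\operatorname{Sym}V^*}\big(\bigoplus_mH^0(\omega^m),k\big)$. It vanishes by the hypothesis on the canonical ring. Thus $e_1=e_2=0$. ∎

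*Example 9.* (Irreducible nodal curves) Here $\mathfrak j^{-1}$ is the direct image of the structure sheaf of the normalization. By (5.1) every $e_n$ vanishes. So $J$ is unobstructed, and its tangent cohomology has the dimensions of that of an abelian variety.

*Example 10.* (Two lines meeting at three nodes) Here $g=2$ and $\tau=3$. The source of $\mu_2$ has dimension $2$ and the target has dimension $3$. So every fine compactified Jacobian of this curve is obstructed.

*Example 11.* (A ramphoid cusp) Let $X$ be the double cover $y^2=x^{2g+1}$ of $\mathbb P^1$, smooth at infinity, with $g\geq2$. Then $\tau=2g$, and the target of $\mu_2$ has dimension $2g(g-1)$. The bundles $\omega$ and $M$ are the pullbacks of $\mathcal O(g-1)$ and $\mathcal O(-1)^{\oplus(g-1)}$, and all of $V^*$ comes from $\mathbb P^1$. So $\mu_2$ factors through $H^0(\mathbb P^1,\mathcal O(2g-3))^{\oplus(g-1)}$. Hence $e_2\ge2(g-1)$, and $J$ is obstructed.

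## 6. Duality

**Lemma 12.** *Let $Y\to B$ be a morphism of schemes of finite type whose fibre $Y_0$ over a closed point $0$ is reduced. If $Y$ is flat over $B$ along a dense open subset of $Y_0$, then it is flat along all of $Y_0$.*

*Proof.* Let $\mathfrak m$ be the ideal of $0$. The surjections
$$\mathfrak m^n/\mathfrak m^{n+1}\otimes\mathcal O_{Y_0}\to\mathfrak m^n\mathcal O_Y/\mathfrak m^{n+1}\mathcal O_Y$$
are injective on a dense open subset of $Y_0$. Since $Y_0$ is reduced, they are injective. Apply the local criterion of flatness. ∎

*Proof of Theorem D.* We replace $B$ freely by connected étale neighbourhoods of $0$. We may thus assume that the fibres of $\mathcal Y$ are geometrically integral and Gorenstein, and that there is a section through the smooth locus. The equality $h^i(\mathcal O_{\mathcal Y_b})=\binom gi$ holds at $0$ and on a dense set. By semicontinuity we may assume that it holds for all $b$. Since $B$ is reduced, $\operatorname{Pic}^0_{\mathcal Y/B}$ is then an open subgroup of the Picard scheme, smooth over $B$ [16, Prop. 5.20].

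By [6, Thm. 3.1], the torsion-free, rank 1 sheaves on the fibres of $\mathcal Y$ are parametrized by a disjoint union of projective $B$-schemes. By [7, Thm. B], the sheaf $\mathcal P$ identifies $J$ with a connected component of the fibre over $0$. Étale locally on $B$, this component extends to an open and closed subscheme $\mathcal Y'$.

The scheme $\mathcal Y'$ contains $\operatorname{Pic}^0_{\mathcal Y/B}$, whose fibre over $0$ is dense in $J$. By Lemma 12, $\mathcal Y'$ is flat along the central fibre. Being proper, it is flat with integral Gorenstein fibres after $B$ is shrunk. This proves (1). Where $\mathcal Y_b$ is an abelian variety, $\mathcal Y'_b$ is its dual. So we may also assume that $h^i(\mathcal O_{\mathcal Y'_b})=\binom gi$ for all $b$.

The sheaves parametrized by $\mathcal Y'_0$ are Cohen–Macaulay, hence invertible at the chosen smooth point. The same is then true near $\mathcal Y'_0$. Rigidifying along the section, we obtain a universal sheaf $\mathcal U$ extending $\mathcal P$. By the fibre criterion of flatness, openness and properness, we may assume that $\mathcal U$ is flat over both factors and fibrewise Cohen–Macaulay. Since the fibres are Gorenstein, the formation of $\mathcal U^\vee$ commutes with base change, and we may assume the same properties for $\mathcal U^\vee$.

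On $\mathcal Y'\times_B\mathcal Y\times_B\mathcal Y'$, form the convolution
$$\mathcal K:=Rp_{13*}(p_{12}^*\mathcal U^\vee\otimes p_{23}^*\mathcal U).$$
By flatness it is a bounded complex with coherent cohomology, and its formation commutes with base change on $B$. Restrict the integrand to the diagonal $\Delta$ of the outer factors, evaluate, and project to the top cohomology. This gives a map
$$\mathcal K\to\mathcal O_\Delta\otimes\Lambda[-g],\tag{6.1}$$
where $\Lambda$ is the invertible sheaf on $B$ with fibres $H^g(\mathcal O_{\mathcal Y_b})$.

Over $0$, the source of (6.1) is $\mathcal O_\Delta[-g]$ by (F3), so the map is multiplication by a scalar. Over the locus of invertible sheaves, evaluation is surjective. As $R^gp_{13*}$ is right exact, the scalar is not zero. By Nakayama's lemma and properness, (6.1) is an isomorphism after $B$ is shrunk.

The same argument applies with $\mathcal Y$ and $\mathcal Y'$ exchanged. So on every fibre the kernels $\mathcal U$ and $\mathcal U^\vee[g]$ are mutually inverse. This proves (2). ∎
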